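\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\isom}{isom}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of the Generalized Smale Conjecture for 3-manifolds
with genus 2 one-sided Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

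By Hatcher's proof of the Smale Conjecture \cite{H83}, any parameterized
family of diffeomorphisms of the round 3-sphere can be deformed to a family
of isometries. The \emph{Generalized Smale Conjecture}, now a theorem, says
that $\Isom(M)\to\Diff(M)$ is a homotopy equivalence for every closed
3-manifold $M$ of constant positive curvature.

Among the first cases to be settled were the manifolds $M(m,n)$, which
contain a one-sided Klein bottle whose complement is an open solid torus.
Ivanov announced the result for $n>1$ and gave a proof for $m,n>1$
\cite{I1,I2}. McCullough and Rubinstein \cite{MR} proved it for the binary
dihedral spaces $M(m,1)$, $m\geq2$, and the lens spaces
$M(1,n)=L(4n,2n-1)$, $n\geq2$. They deduced it from their main theorem, that
families of imbeddings of the Klein bottle can be made fiber-preserving. The
final form of their argument is in chapter~4 of \cite{HKMR}. Later proofs
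have wider scope and need more machinery. They use the
Rubinstein--Scharlemann graphic for lens spaces \cite[chapter~5]{HKMR}, Ricci
flow through singularities for all spherical space forms \cite{BK1,BK2}, and
min-max theory for lens spaces \cite{KL}.

We give a short proof of the Conjecture, and of the theorem on
fiber-preserving imbeddings, for all $M(m,n)$ other than $M(1,1)=L(4,1)$,
which is also excluded in \cite{MR}. Our approach is to follow the core
circle of the solid torus. The cores of a given solid torus form a
contractible space. A family of cores is therefore determined up to homotopy
by finitely many solid tori, attached to the vertices of a triangulation of
the parameter space and nested along its edges. These can be simplified one
at a time by the ordinary innermost disk argument, provided that none of
their boundaries meets the Klein bottle in a meridian. This proviso can be
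met because otherwise a complete bipartite graph on $4mn+4mn$ vertices would
imbed in a torus.

Like \cite{MR}, we rely on the theorem of Waldhausen, Hatcher and Ivanov on
Haken manifolds. We do not need the generic position theory for families, the
flattening isotopies, the parameterized removal of disks and annuli, or the
restriction fibrations for Seifert-fibered 3-manifolds that are used there.
Nor do we need the mapping class groups of the $M(m,n)$, since the argument
includes $\pi_0$. The two-dimensional facts about spaces of curves are
obtained from Grayson's theorem.

Several of the ideas are borrowed. The plan of finding a level torus near the
Klein bottle that has no meridian intersections, by means of an Euler
characteristic estimate, is that of \cite{I2} and \cite{MR}. The choice of
distinct transverse levels over the parameter space comes from Hatcher
\cite{H76,H81}. Surgery on one vertex at a time is modeled on his argument
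for arc complexes \cite{H91}, and complexes of disjoint submanifolds have
been used to study diffeomorphism groups of 3-manifolds by Nariman \cite{N}
and by Boyd, Bregman and Steinebrunner \cite{BBS}. To our knowledge, the
bipartite graph argument of section~\ref{levels} and the treatment of these
manifolds by nested solid tori in section~\ref{param} are new.

\section{Notation and statement of results}
\label{results}

Fix relatively prime positive integers $m$ and $n$ with $mn>1$. Let $G$ be
the group of isometries of $S^3\subset\mathbb{C}^2$ generated by
\[
a(z,w)=(e^{\pi i/m}z,\,e^{-\pi i/m}w),\qquad b(z,w)=e^{\pi i/2n}(w,z).
\]
Then $b^{-1}ab=a^{-1}$ and $a^m=b^{2n}=-1$. The subgroup
$H=\langle a,b^2\rangle$ has order $2mn$ and index~2. Since $m$ and $n$ are
relatively prime, an element of $H$ with an eigenvalue $1$ is trivial. The
square of an element outside $H$ is an odd power of $b^2$, hence a nontrivial
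scalar. So $G$ acts freely, and $H$, which acts freely on the circle $w=0$,
is cyclic. Put $M=M(m,n)=S^3/G$.

The function $h=|z|^2-|w|^2$ is preserved by $a$ and negated by $b$, so $|h|$
is defined on $M$. For $0<u<1$ define subsets of $M$ by
\[
K=\{h=0\},\qquad C=\{|h|=1\},\qquad T_u=\{|h|=u\},\qquad R_u=\{|h|\geq u\}.
\]
Then $K$ is a flat Klein bottle, covered by the Clifford torus
$\Sigma\subset S^3$, and $R_u$ is a solid torus with core $C$. The
coordinates $(\arg z,\arg w,h)$ identify the region $|h|<1$ of $S^3$ with
$\Sigma\times(-1,1)$, and give a projection $p\colon M-C\to K$. The closure
of $M-R_u$ is the orientable $I$-bundle $P$ over $K$. We also write $a$ and
$b$ for the corresponding generators of $\pi_1(K)$. Then $a$ and $b^2$ form a
basis of $\pi_1(T_u)$, and the meridian of $R_u$ is $a^{-m}b^{2n}$. Thus $M$
is the manifold called $M(m,n)$ in \cite{MR}. Two facts will be used often.
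\begin{enumerate}
\item[(F1)] The circle $C$ represents a generator of $H$. A loop in $M$ meets
$K$ evenly exactly when it represents an element of $H$. A simple closed
curve in $K$ does so exactly when it is two-sided in $K$.
\item[(F2)] An essential two-sided simple closed curve in $K$ is isotopic in
$K$ to the curve $a$ or the curve $b^2$. These have orders $2m$ and $2n$ in
$G$, so neither is contractible in $M$.
\end{enumerate}

Let $S$ be the circle group of maps $(e^{it}z,e^{-it}w)$ if $n=1$, and of
maps $(e^{it}z,e^{it}w)$ if $n>1$. Its orbits are permuted by $G$ and give a
Seifert fibering of $M$, for which $K$, $C$ and the $T_u$ are unions of
fibers. When $m=1$ or $n=1$, this is the fibering used in \cite{MR}. Write
$\imb(K,M)$ for the component of the inclusion in the space of smooth
imbeddings, and $\imb_f(K,M)$ for its component in the space of imbeddings
that take fibers to fibers.

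\begin{theorem}\label{smale}
The inclusion $\Isom(M)\to\Diff(M)$ is a homotopy equivalence.
\end{theorem}

\begin{theorem}\label{main}
The inclusion $\imb_f(K,M)\to\imb(K,M)$ is a weak homotopy equivalence.
\end{theorem}

The isometry groups are listed in \cite{M}. It follows that $\Diff(M(m,1))$
has the homotopy type of $\SO(3)\times S_3$ for $m=2$ and of
$\SO(3)\times C_2$ for $m>2$, and that $\Diff(L(4n,2n-1))$ has the homotopy
type of $S^1\times S^1\times C_2\times C_2$ for $n\geq2$.

From now on, \emph{equivalence} means weak homotopy equivalence and
\emph{contractible} means weakly contractible. Spaces of smooth maps and
submanifolds have the $C^\infty$ topology, and curves are unparameterized.
Elements of $\Diff(X,A)$ preserve $A$, and elements of $\Diff(X\rel A)$ fix
it pointwise. We write $\hAut$ for a space of self-homotopy equivalences, and
$\isom(M)$ for the identity component of $\Isom(M)$.

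We use the uniqueness of collars and tubular neighborhoods in families. We
also use the elementary facts that $M$ is irreducible, that $\partial P$ is
incompressible, and that incompressible tori in $P$ and incompressible annuli
in a solid torus are boundary-parallel. The other results that we quote are
the following.
\begin{enumerate}
\item[(A)] The map from a diffeomorphism group to the space of imbeddings, or
of images, of a compact submanifold is a fibration \cite{P60,Cerf}. The group
$\Diff(M)$ has the homotopy type of a CW-complex \cite{P66}.

\item[(B)] If $X$ is a compact orientable irreducible 3-manifold with
nonempty boundary, then
$\Diff(X\rel\partial X)\to\hAut(X\rel\partial X)$ is an equivalence
\cite{W,H76,H83,I76}. Since $\Diff(T^2)\to\hAut(T^2)$ is an equivalence
\cite{EE}, torus boundary components may be left free. We need three cases:
$\Diff(S^1\times D^2\rel\partial)$ and $\Diff(T^2\times I\rel T^2\times 1)$
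are contractible, and $\Diff(P)\to\hAut(P,\partial P)$ is an equivalence.

\item[(C)] On a closed Riemannian surface, the curve shortening flow of an
essential simple closed curve exists for all time, keeps the curve imbedded,
and makes its curvature tend uniformly to zero \cite{Gr}. At each finite time
the curve depends continuously on the initial curve.

\item[(D)] A space that is the union of open sets $X_0$ and $X_1$ is
equivalent to the double mapping cylinder of
$X_0\leftarrow X_0\cap X_1\to X_1$. A map of such triads that is an
equivalence on $X_0$, $X_1$ and $X_0\cap X_1$ is an equivalence
\cite[chapter~10]{May}.
\end{enumerate}

Section~\ref{isometries} collects what we need about isometries. In
section~\ref{homotopy} both theorems are reduced to a statement about
families of circles, which is proved in sections~\ref{levels}
and~\ref{param}.

\section{Calculations with isometries}
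\label{isometries}

Let $\cD$ be the open and closed subgroup of $\Diff(M)$ whose elements
preserve the normal subgroup $H$ of $\pi_1(M)$, and let
$\cI=\cD\cap\Isom(M)$. Let $\cL=\cD\cdot C$ be the space of images of $C$
under $\cD$.

The orbits of $S$ are the level sets of a map $\zeta$ from $S^3$ to the
Riemann sphere, where $\zeta=z/\bar w$ if $n=1$ and $\zeta=z/w$ if $n>1$. On
the sphere, $b$ acts by $\zeta\mapsto-1/\bar\zeta$ in the first case and by
$\zeta\mapsto1/\zeta$ in the second. The circle $C$ corresponds to
$\{0,\infty\}$, and $K$ to the equator $|\zeta|=1$.

If $m=1$ or $n=1$, then $H\subset S$ and $C$ is a regular fiber. In these
cases let $\cO\subset\cL$ be the space of regular fibers. It is a projective
plane if $n=1$. If $m=1$, it is the annulus obtained by deleting the two cone
points $\zeta=\pm1$ from the quotient orbifold. If $m,n>1$, then $a$ acts on
the sphere as a rotation of order $m$ fixing $0$ and $\infty$, and we put
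$\cO=\{C\}$.

\begin{lemma}\label{isom}
\begin{enumerate}
\item[{\rm(i)}] $\Diff(M)=\Isom(M)\cdot\cD$.
\item[{\rm(ii)}] $\Isom(M,C)=\Isom(M,K)$, and restriction is an isomorphism
from this group to $\Isom(K)$.
\item[{\rm(iii)}] The group $\cI$ preserves the fibering, and the orbit
$\cI\cdot C$ is a deformation retract of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A diffeomorphism takes $H$ to a cyclic subgroup of index~2. Elements
outside $H$ have order dividing $4n$, so $H$ is the only such subgroup if
$m>2$. The same is true if $m=1$, since $G$ is then cyclic. If $m=2$, then
$G$ is the product of the quaternion group
$\langle a,b^n\rangle\subset\SU(2)$ and a group of scalars of odd order. The
normalizer of the quaternion group in $\SU(2)$ normalizes $G$ and permutes
its three subgroups of index~2 transitively.

(ii) Each of $K$ and $C$ is the set of points farthest from the other, so
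their stabilizers agree. An isometry of $K$ lifts to the plane as a map
$(x,y)\mapsto(\pm x+c,\pm y+d)$, where the axes point in the directions of
$b^2$ and $a$. After composing with $b$ if necessary, the two signs agree.
The lift then descends to $\Sigma$, where it is the restriction of a map
\[
(z,w)\mapsto(\alpha z,\beta w)\qquad\text{or}\qquad
(z,w)\mapsto(\alpha\bar z,\beta\bar w).
\]
An isometry of $S^3$ is determined by its restriction to $\Sigma$. So this
map normalizes $G$ and induces the unique isometric extension to $M$.

(iii) Lifts of elements of $\cI$ permute the $H$-invariant great circles. A
generator of $H$ is a matrix $\diag(\mu,\nu)$ whose entries have order
$2mn\geq4$. If $m,n>1$, then $\nu\neq\mu^{\pm1}$, because $a$ is not a scalar
and $\det b^2\neq1$. The only invariant great circles are then $z=0$ and
$w=0$. So $\cI=\Isom(M,C)$, and the formulas in (ii) show that it preserves
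the fibering.

If $m=1$ or $n=1$, the invariant great circles are the orbits of $S$. So
$\cI$ preserves the fibering and acts isometrically on the quotient orbifold.
For $n=1$ we have $G\subset\SU(2)$. The centralizer of $\SU(2)$ in $\SO(4)$
is transitive on $S^3$, so $\cI\cdot C=\cO$. For $m=1$ we have
$G=\langle b\rangle$, and the centralizer of $b$ in $\mathrm{U}(2)$ induces
all rotations of the sphere about $\zeta=\pm1$. So $\cI\cdot C$ is the circle
midway between the cone points.
\end{proof}

\section{Homotopy type of the space of diffeomorphisms}
\label{homotopy}

Theorems~\ref{smale} and~\ref{main} will be deduced from the following
result, which is proved in sections~\ref{levels} and~\ref{param}.

\begin{theorem}\label{cores}
Let $t\mapsto f_t$ be a map $(D^k,\partial D^k)\to(\cD,\cI)$, where $k\geq0$.
Then the map $t\mapsto f_t(C)$ is homotopic in $\cL$, relative to
$\partial D^k$, to a map into $\cO$.
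\end{theorem}

We first record some standard facts, in the form in which we need them. Let
$\Diff_f(K)$ be the group of fiber-preserving diffeomorphisms of $K$.

\begin{lemma}\label{surfaces}
\begin{enumerate}
\item[{\rm(i)}] The inclusions of $\Isom(K)$ into $\hAut(K)$ and into
$\Diff_f(K)$ are equivalences.
\item[{\rm(ii)}] Let $F$ be $K$ or a flat cylinder, $c$ a two-sided simple
closed geodesic in $F$, and $\Gamma$ a group of isometries of $F$, possibly
trivial. In the space of $\Gamma$-invariant simple closed curves isotopic to
$c$, the inclusion of the geodesics is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the lifts to the plane that are equivariant with respect to a
given automorphism $a\mapsto a^{\pm1}$, $b\mapsto a^jb^{\pm1}$ of $\pi_1(K)$.
The lifts of isometries form a line, and the lifts of homotopy equivalences
form a convex set. The lifts of fiber-preserving diffeomorphisms also form a
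convex set. Indeed, in linear coordinates in which $x$ is constant on fibers,
they are the equivariant maps $(\alpha(x),\beta(x,y))$ with $\alpha'$ and
$\partial\beta/\partial y$ nowhere zero, and the automorphism determines the
signs of these derivatives. So the three spaces of lifts are equivalent.
Divide them by the deck group $\pi_1(K)$.

(ii) Apply the curve shortening flow to a compact family of such curves. (On
the cylinder they stay between two closed geodesics, so (C) applies.) The
flow fixes geodesics and preserves invariance. The length decreases and the
curvature tends to zero, so the lifts of each curve to the plane eventually
become periodic graphs over the direction of $c$. This condition is open, and
it persists, by the maximum principle for the tangent angle. Hence it holds
for the whole family at some finite time. Now deform each graph linearly to
its mean value. This keeps disjoint graphs disjoint, and commutes with the
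lifts of isometries of $F$. It therefore carries the family, through
invariant simple closed curves, to a family of geodesics.
\end{proof}

A \emph{core} of a solid torus is an image of its central circle under a
diffeomorphism of the solid torus, which may be taken to fix the boundary.

\begin{lemma}\label{haken}
\begin{enumerate}
\item[{\rm(i)}] The space of cores of a solid torus is contractible.
\item[{\rm(ii)}] $\Isom(M,C)\to\Diff(M,C)$ is an equivalence.
\item[{\rm(iii)}] $\Diff(M\rel K)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a knot with closed tubular neighborhood $V$ in an orientable
3-manifold $X$. Then $\Diff(X,L)$ is equivalent to the group of
diffeomorphisms of the exterior of $L$ that preserve the meridian slope, and
likewise relative to $\partial X$. To see this, compare both with the group
of diffeomorphisms of $X$ that act on $V$ by $\mathrm{O}(2)$-bundle
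automorphisms. For the first comparison, use the uniqueness of tubular
neighborhoods. For the second, note that the bundle automorphisms of
$\partial V$ are equivalent to the components of $\Diff(\partial V)$ that
preserve the meridian slope.

(i) The space of cores is thus the base of a fibration with total space
$\Diff(S^1\times D^2\rel\partial)$ and fiber equivalent to
$\Diff(T^2\times I\rel T^2\times1)$. Both are contractible by (B).

(ii) Since $P$ is the mapping cylinder of the double covering
$\partial P\to K$, the space $\hAut(P,\partial P)$ is equivalent to the space
of lifts to $\partial P$ of elements of $\hAut(K)$. Each element has two
lifts. In the basis $a$, $b^2$, one acts as $\pm\diag(1,1)$ and the other as
$\pm\diag(1,-1)$. Only the first preserves the meridian slope
$a^{-m}b^{2n}$. So by (B), $\Diff(M,C)$ is equivalent to $\hAut(K)$. On
$\Isom(M,C)$ this equivalence is given by restriction to $K$, and
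lemmas~\ref{isom}(ii) and~\ref{surfaces}(i) finish the proof.

(iii) A diffeomorphism fixing $K$ cannot reverse the normal direction, since
by the same calculation it would then change the meridian slope. So the group
is equivalent to $\Diff(R_u\rel\partial R_u)$, which is contractible.
\end{proof}

\begin{proof}[Proof of theorem~\ref{smale} assuming theorem~\ref{cores}]
Let $\cD'$ be the preimage of $\cI\cdot C$ under the fibration $\cD\to\cL$.
The inclusion $\cI\to\cD'$ is a map of fibrations over $\cI\cdot C$, and on
fibers it is the equivalence of lemma~\ref{haken}(ii). So it is an
equivalence.

Given a map $(D^k,\partial D^k)\to(\cD,\cI)$, theorem~\ref{cores} and
lemma~\ref{isom}(iii) deform its projection into $\cI\cdot C$, relative to
$\partial D^k$. Lifting this homotopy deforms the map into $\cD'$, and from
there it can be deformed into $\cI$. Hence $\cI\to\cD$ is an equivalence. The
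theorem follows from lemma~\ref{isom}(i) and~(A).
\end{proof}

\begin{proof}[Proof of theorem~\ref{main} assuming theorem~\ref{cores}]
By theorem~\ref{smale}, (A) and lemma~\ref{haken}(iii), the restriction map
$\isom(M)\to\imb(K,M)$ is an equivalence. It factors through $\imb_f(K,M)$,
so it is enough to show that $\isom(M)\to\imb_f(K,M)$ is an equivalence.

Let $\cK$ be the path component of $K$ in the space of surfaces in $M$ that
are unions of fibers. Let $\cE$ be the space of fiber-preserving imbeddings
of $K$ with image in $\cK$. Nearest-point projection between nearby members
of $\cK$ is a fiber-preserving diffeomorphism, because its lift to $S^3$
commutes with $S$. Hence $\cE\to\cK$ is a bundle with fiber $\Diff_f(K)$. By
lemma~\ref{isom}, restriction maps the bundle $\cI\to\cI\cdot K$, whose fiber
is $\Isom(K)$, into this one. In view of lemma~\ref{surfaces}(i), it remains
to show that $\cI\cdot K\to\cK$ is an equivalence.

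Regard the members of $\cK$ as the $G$-invariant curves in the $\zeta$-sphere
that are equivariantly isotopic to the equator. The two sides of such a curve
are interchanged by $b$. Put
\[
\cJ=\{(K',L)\in\cK\times\cO : K'\cap L=\emptyset\}.
\]
By equivariant isotopy extension in the sphere, both projections of $\cJ$ are
fibrations. The fiber over $K'$ is an open disk, or a point if $m,n>1$. The
fiber over $C$ consists of the members of $\cK$ that miss $0$ and $\infty$.
They separate these points, so they are invariant essential curves in the
cylinder $\mathbb{C}-\{0\}$, on which $G$ preserves the flat metric
$|d\zeta/\zeta|$. The equator is the only invariant closed geodesic. By
lemma~\ref{surfaces}(ii), the space of all invariant essential curves is
contractible. In particular it is connected, so it is the whole fiber.

Thus both projections are equivalences. The map $gK\mapsto(gK,gC)$ lifts
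$\cI\cdot K$ to $\cJ$, and its composition with $\cJ\to\cO$ is an equivalence
by lemma~\ref{isom}. Therefore so is $\cI\cdot K\to\cK$.
\end{proof}

\section{Intersections with the level tori}
\label{levels}

The next theorem makes no assumption about how $K'$ meets $K$.

\begin{theorem}\label{meridians}
Let $K'=f(K)$, where $f\in\cD$. There is an $\epsilon>0$ such that whenever
$0<u<\epsilon$ and $T_u$ is transverse to $K'$, no circle of $K'\cap T_u$ is
a meridian of $R_u$.
\end{theorem}

\begin{proof}
The preimage of $K'$ in $S^3$ is a torus $\Sigma'$. We work in
$\Sigma\times(-1,1)$. By a \emph{$u$-arc} we mean a segment of a gradient
line of $h|_{\Sigma'}$ that runs from level $-u$ to level $u$. Distinct
$u$-arcs are disjoint. We claim that for all sufficiently small $u>0$:
\begin{enumerate}
\item[$(*)$] If $(x,u)$ and $(x,-u)$ both lie in $\Sigma'$, then some $u$-arc
joins the components of $\Sigma'\cap\{h=u\}$ and $\Sigma'\cap\{h=-u\}$ that
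contain them.
\end{enumerate}
By compactness, it suffices to prove this for $x$ near a given
$x_0\in\Sigma$. If $(x_0,0)\notin\Sigma'$, the hypothesis of $(*)$ cannot
hold near this point. Nor can it hold if $\Sigma'$ is tangent to $\Sigma$ at
$(x_0,0)$, since $\Sigma'$ is then locally a graph over $\Sigma$. In the
remaining case $(x_0,0)$ is a regular point of $h|_{\Sigma'}$. It has a
neighborhood $J\times(-\delta,\delta)$ in $\Sigma'$, with $J$ an interval, in
which $h$ is the second coordinate and the gradient lines are vertical. The
two points lie on the intervals $J\times\{\pm u\}$, which are joined by
$u$-arcs. This proves the claim.

Now let $u$ be a transverse level satisfying $(*)$, and suppose that
$K'\cap T_u$ contains a meridian. Then all of its circles that are essential
in $T_u$ are meridians. Since $f$ preserves $H$, a longitude of $T_u$ meets
$K'$ evenly, by (F1). So there are at least two meridians. Each has $4mn$
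lifts to $S^3$, half at level $u$ and half at level $-u$.

Thus $\Sigma'$ contains $r=4mn$ disjoint meridians of the solid torus
$\{h\geq u\}\subset S^3$, and $r$ disjoint meridians of the solid torus
$\{h\leq-u\}$. The projections to $\Sigma$ of an upper and a lower meridian
have intersection number $\pm1$, so they meet. By $(*)$, every upper meridian
is joined to every lower one by a $u$-arc, and these $r^2$ arcs are disjoint.

From each of the $2r$ meridians delete a small open interval missing the
arcs, and collapse what remains of it to a point. This imbeds the complete
bipartite graph on $r+r$ vertices in a torus. Every face has at least four
sides, so there are at most $r^2/2$ faces, and Euler's formula gives
\[
0\leq 2r-r^2+r^2/2.
\]
Hence $r\leq4$, contradicting $mn>1$.
\end{proof}

For $L(4,1)$ we would have $r=4$, and the graph does imbed in a torus.

\section{Parameterization}
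\label{param}

Call a solid torus in $M$ \emph{standard} if it is a closed tubular
neighborhood of a member of $\cL$. For $W\subset M$, let $U(W)$ be the space
of members of $\cL$ that lie in the interior of $W$.

\begin{lemma}\label{U}
If $R$ is standard, then $U(R)$ is the space of cores of $R$. Consequently
$U(W)$ is contractible if $W$ is standard, or is an increasing union of
interiors of standard solid tori.
\end{lemma}

\begin{proof}
Every core of $R$ lies in $\cL$. Conversely, let $L\in U(R)$. The torus
$\partial R$ is incompressible on the outside, where it bounds a copy of $P$.
It is incompressible in $R-L$, since otherwise $L$ would lie in a ball,
contrary to (F1). The exterior of $L$ is also a copy of $P$, so $\partial R$
is parallel to its boundary, and $L$ is a core of $R$. Now apply
lemma~\ref{haken}(i).
\end{proof}

We next enlarge $\cO$ to a space of curves that are in simple position with
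respect to $K$. For $0<\epsilon<1$ let $N=\{|h|<\epsilon\}\subset M$. Define
$Y=Y_0\cup Y_1$, where $Y_0$ and $Y_1$ are the open subsets of $\cL$ given by
\[
Y_0=U(M-K),\qquad
Y_1=\{L\in\cL : L\subset N \text{ and } p|_L \text{ is an imbedding}\}.
\]
A member of $\cO$ either misses $K$ or lies in it, so $\cO\subset Y$.

\begin{lemma}\label{Y}
\begin{enumerate}
\item[{\rm(i)}] The inclusion $\cO\to Y$ is an equivalence.
\item[{\rm(ii)}] Let $R$ be a standard solid torus with $\partial R$
transverse to $K$. Suppose that no circle of $\partial R\cap K$ bounds a disk
in $K$, and that $R\cap N=p^{-1}(R\cap K)\cap N$. Then $Y\cap U(R)$ is
contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be the space of members of $\cL$ that lie in $K$. By (F1), the
normal bundle of $K$ is trivial along each of them. Let $\widetilde\cC$ be
the double cover of $\cC$ given by choosing a side of $K$ along the curve.
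The members of $Y_1$ are the graphs in $N$ over members of $\cC$. So linear
interpolation in the coordinate $h$ shows that $p$ induces equivalences
\[
Y_1\to\cC\qquad\text{and}\qquad Y_0\cap Y_1\to\widetilde\cC.
\]
The same holds for the parts of these spaces that lie in $\cO$, or in $U(R)$.

(i) A member of $\cC$ generates $H$, which has order $2mn$. By (F1) and (F2),
$\cC$ is empty if $m,n>1$. Otherwise it is the isotopy class in $K$ of the
regular fibers, namely the class of $a$ if $n=1$ and of $b^2$ if $m=1$. The
geodesics of $K$ in this class are exactly the regular fibers in $K$. So
$\cO\cap\cC\to\cC$ is an equivalence by lemma~\ref{surfaces}(ii), and hence
so is the induced map of double covers. Finally, $\cO\cap Y_0$ is an open
disk or a point, and $Y_0$ is contractible by lemma~\ref{U}. Apply (D).

(ii) If $R$ misses $K$, then $Y\cap U(R)=U(R)$. Otherwise the components of
$R\cap K$ have boundary circles that are essential in $K$, so they are annuli
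or M\"obius bands. Loops in $R$ represent elements of $H$, so (F1) excludes
M\"obius bands. By (F2) the annuli are incompressible in $R$, and hence
boundary-parallel. They cut $R$ into solid tori, and the graph dual to this
decomposition is a tree. The boundary circles of the annuli are parallel in
$\partial R$, and wind some number $q\geq1$ of times around $R$.

Suppose that $q>1$. Exactly one of the pieces is isotopic to $R$. In the
other pieces, and in the annuli, all winding numbers are divisible by $q$, so
these contain no core of $R$. By lemma~\ref{U}, $Y\cap U(R)$ is $U(W)$ for
the exceptional piece $W$, and is contractible.

Suppose that $q=1$. Then every piece is isotopic to $R$, and the essential
curves in the annuli are cores of $R$. By lemma~\ref{U}, $Y_0\cap U(R)$ has
one contractible component for each piece. By lemma~\ref{surfaces}(ii), the
essential curves in an open annulus form a contractible space. So
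$Y_1\cap U(R)$ has one contractible component for each annulus, and
$Y_0\cap Y_1\cap U(R)$ has one for each side of each annulus. By (D),
$Y\cap U(R)$ is equivalent to the dual tree.
\end{proof}

We will also use the usual principle of contractible carriers. Suppose that
each simplex $\sigma$ of a triangulation of $D^k$ is assigned a contractible
subspace $X_\sigma\subset\cL$, with $X_\tau\subset X_\sigma$ when $\tau$ is a
face of $\sigma$. A map is \emph{carried} by these subspaces if it takes each
$\sigma$ into $X_\sigma$. By induction over the skeleta, a carried map on
$\partial D^k$ extends to a carried map on $D^k$, and any two such extensions
are homotopic relative to $\partial D^k$.

\begin{proof}[Proof of theorem~\ref{cores}]
Put $\lambda(t)=f_t(C)$. We will find a triangulation of $D^k$ and a standard
solid torus $R(v)$ for each vertex $v$, with the following properties.
\begin{enumerate}
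\item[(1)] If $v$ and $w$ are adjacent, one of $R(v)$ and $R(w)$ lies in the
interior of the other. So each simplex $\sigma$ has a largest solid torus
$R(\sigma)$ among those at its vertices.
\item[(2)] $\partial R(v)$ is transverse to $K$, and no circle of
$\partial R(v)\cap K$ is a meridian of $R(v)$.
\item[(3)] If $v\in\partial D^k$, no circle of $\partial R(v)\cap K$ bounds a
disk in $K$.
\item[(4)] $\lambda$ is homotopic relative to $\partial D^k$ to a map carried
by the spaces $U(R(\sigma))$, which are contractible by lemma~\ref{U}.
\end{enumerate}

\medskip\noindent\emph{Step 1. Choosing the solid tori.}
Call $u$ \emph{good for $t$} if the solid torus $f_t(R_u)$ satisfies (2). By
Sard's theorem and theorem~\ref{meridians}, applied to $f_t^{-1}(K)$, every
$t$ has infinitely many good levels. A level that is good for $t$ is good for
all nearby parameters. By compactness we can therefore choose, one after
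another, disjoint finite sets $\Lambda_0,\dots,\Lambda_k\subset(0,1)$ such
that each $\Lambda_i$ contains a good level for every $t$.

Take a triangulation so fine that, whenever $s$ and $t$ lie in a common
simplex and $u,u'\in\bigcup\Lambda_i$, the interior of $f_t(R_u)$ contains
$f_s(C)$, and contains $f_s(R_{u'})$ if $u'>u$. Pass to the barycentric
subdivision. If $v$ is the barycenter of an $i$-simplex, choose a level
$u\in\Lambda_i$ that is good for $v$, and put $R(v)=f_v(R_u)$.

Adjacent vertices receive different levels, so (1) holds. Property (2) holds
by construction, and $\lambda$ itself is carried as in (4). If
$v\in\partial D^k$, then $f_v$ preserves the fibering by
lemma~\ref{isom}(iii). The circles of $\partial R(v)\cap K$ are then fibers,
which are essential in $K$. This gives (3).

\medskip\noindent\emph{Step 2. Removing the inessential circles.}
Consider all disks in $K$ bounded by circles of the sets
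$\partial R(v)\cap K$. If there are any, choose one, $E$, that is minimal
under inclusion, and let $v$ be a vertex with
$\partial E\subset T=\partial R(v)$. By (3), $v\notin\partial D^k$. By
minimality, the interior of $E$ misses $T$. If $w$ is adjacent to $v$, then
$\partial R(w)$ misses $\partial E$ by (1), so by minimality it misses $E$.

The torus $T$ is incompressible on the outside, and $\partial E$ is not a
meridian. So $\partial E$ bounds a disk $E'\subset T$, and $E\cup E'$ bounds
a ball $B$. The boundary of a standard solid torus, even with a disk removed,
contains loops that are essential in $M$, so it cannot lie in $B$. Hence
$B\cap T=E'$, and $B$ misses $\partial R(w)$ for every $w$ adjacent to $v$.

Change $R(v)$ by an isotopy, supported near $B$, that pushes $E'$ across $B$
to a parallel copy of $E$ just outside $B$. This removes $\partial E$ and any
other intersection circles in $E'$, leaves the remaining ones fixed, and
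creates none. The isotopy preserves the adjacent solid tori $R(w)$. So (1),
(2) and (3) still hold.

The new $R(v)$ either contains the old one or is contained in it. In the
first case the carriers can only grow, so (4) persists. In the second case,
the carriers over $\partial D^k$ are unchanged, so $\lambda|_{\partial D^k}$
extends to a map carried by the new carriers. This extension is also carried
by the old ones, so it is homotopic to $\lambda$ relative to $\partial D^k$.
Again (4) persists.

The total number of intersection circles has decreased. After finitely many
repetitions, the conclusion of (3) holds at every vertex.

\medskip\noindent\emph{Step 3. Deforming the family into $\cO$.}
By transversality, a $C^0$-small isotopy of each $R(v)$, fixing $K$, makes it
agree with $p^{-1}(R(v)\cap K)$ near $K$. Small enough isotopies preserve (1)
and (4), since these assert that certain compact sets lie in the interiors of
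the solid tori. As there are only finitely many vertices, we can then choose
$\epsilon$ so that every $R(v)$ satisfies the hypotheses of
lemma~\ref{Y}(ii).

The spaces $Y\cap U(R(\sigma))$ are now contractible. They carry
$\lambda|_{\partial D^k}$, because it takes values in $\cO\subset Y$. Extend
it to a map $\lambda'\colon D^k\to Y$ carried by them. Then $\lambda'$ is
also carried by the $U(R(\sigma))$, so by (4) it is homotopic to $\lambda$
relative to $\partial D^k$. By lemma~\ref{Y}(i), $\lambda'$ is homotopic
relative to $\partial D^k$ to a map into $\cO$. This proves
theorem~\ref{cores}, and with it theorems~\ref{smale} and~\ref{main}.
\end{proof}

\end{document}
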